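\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Pruning of higher operads and a finite formula for symmetrisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{defin}{\bf Definition}[section]
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{cor}{\bf Corollary}[theorem]
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\bf Proof. \ }}
\newcommand{\Q}{\hfill$\scriptstyle\clubsuit$\medskip}
\newcommand{\Remark}{\medskip\noindent{\bf Remark. \ }}
\newcommand{\Example}{\medskip\noindent{\bf Example. \ }}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ph}{\mathbf{ph}}
\newcommand{\PH}{\mathbf{PH}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Des}{\mathit{Des}}
\newcommand{\Spc}{\mathit{Spc}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Map}{\mathrm{Map}}
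\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\maketitle

\begin{abstract}
Batanin expressed the higher Eckmann--Hilton argument by a symmetrisation functor $\Sym_n$ from $n$-operads to symmetric operads, and computed it as a colimit over an infinite categorical operad $\hh^n$. He later developed the homotopy theory of this functor for pruned $n$-operads, leaving the unpruned case as a conjecture.

We show that pruning of $n$-operads is a homotopy localisation, with coefficients in any symmetric monoidal $\infty$-category. This proves the conjecture: the nerve of $\hh^n$ is an $E_n$-operad. It also replaces $\hh^n_k$ by a finite poset in the derived symmetrisation formula, for every $n$-operad which is pruned up to homotopy. By the same method, the symmetrisation of any cofibrant contractible globular $n$-operad in simplicial sets is an $E_n$-operad. Finally, symmetrisation identifies locally constant $n$-operads in spaces with symmetric operads over $E_n$.

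\medskip
\noindent 2020 Math. Subj. Class. 18M60, 18N70, 55P48
\end{abstract}

\tableofcontents

\section{What does symmetrisation forget?}

Two unital multiplications which commute with each other are equal and commutative. If the equations hold only up to coherent homotopy, this argument of Eckmann and Hilton should give less: a weak higher category with a single cell in each dimension below $n$ should be an $E_n$-algebra. In \cite{B08} Batanin turned the argument into a functor. To an $(n-1)$-terminal $n$-operad $A$, from now on simply an $n$-operad, he assigned a symmetric operad $\Sym_n(A)$ with the same degenerate algebras. His main results are the formulas
\begin{equation}\label{old}
\Sym_n(A)_k\simeq\colim_{\hh^n_k}\tilde A_k,\qquad N(\hh^n)\simeq \Sym_n(N(\HH^n)).
\end{equation}
Here $\hh^n_k$ is an infinite category of decorated trees, and $N(\HH^n)$ is the bar resolution of the terminal $n$-operad. So $N(\hh^n)$ is the operad which the homotopy coherent Eckmann--Hilton argument actually produces. The formulas do not tell us its homotopy type.

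That $N(\hh^n)$ is an $E_n$-operad is asserted in the early preprint \cite{B03}. The later paper \cite{B07}, however, proves this only for the variants built from \emph{pruned} trees, and explicitly leaves the original case open. There it is reduced to Conjecture 3.1, which says that $N(L\HH^n)$ is contractible, where $L$ is left adjoint to the inclusion $\iota$ of pruned $n$-operads. The subsequent homotopy theory of $n$-operads \cite{B10,B17,BB,BW} is developed for pruned trees.

The closest result for unpruned trees is due to Barwick \cite{Bar}. He introduced weak operads over the category of $n$-trees, defined by Segal conditions, and showed that the algebras of the terminal one are $E_n$-algebras. To deduce Batanin's conjecture from this one would need a rectification theorem comparing these weak operads with strict ones. We know of no such theorem, and we do not use Barwick's result.

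Call an $n$-operad $A$ \emph{weakly pruned} if, for every tree $T$, the canonical map from $A_T$ to the value of $A$ on the maximal pruned subtree of $T$ is an equivalence. Every contractible $n$-operad is of this kind. We prove the following.

\medskip
\noindent{\bf Main Theorem.} {\it Let $1\le n<\infty$.
\begin{enumerate}
\item In any symmetric monoidal $\infty$-category $V$, the functor $\iota$ is an equivalence from pruned $n$-operads to weakly pruned $n$-operads.
\item The operad $N(L\HH^n)$ is contractible and $N(\hh^n)$ is an $E_n$-operad. The symmetrisation of every cofibrant contractible globular $n$-operad in simplicial sets is also an $E_n$-operad.
\item If $V$ is cocomplete and $A$ is weakly pruned, then
$$\Sym_n(A)_k\simeq\colim_{T\in (J^n_k)^{op}}A_T ,$$
where $J^n_k$ is the Milgram poset, which has $k!\,n^{k-1}$ elements for $k\ge1$. For an arbitrary $A$ the formula holds with $LA$ in place of $A$.
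\item In spaces, $\Sym_n$ is an equivalence from locally constant $n$-operads to symmetric operads equipped with a map to $E_n$.
\end{enumerate}}
\medskip

In parts 3 and 4 the colimits and adjoints are $\infty$-categorical, so in a model category they are the derived ones. For strictly pruned operads part 3 is not new. The role of the Milgram poset goes back to \cite{B07} and underlies \cite{BW}, and we include a proof for completeness. The new point is that the formula applies to the operads of \cite{B08}, on which the arrows of this poset do not act strictly.

Part 4 answers the question in the title of this section: a locally constant $n$-operad is recovered from its symmetrisation once we remember the map to $E_n$. Locally constant pruned $n$-operads were identified in \cite{B10} for $n=1,2,\infty$. In \cite{BW} they were compared with symmetric operads for truncated coefficients and large $n$. Part 4 treats every finite $n$, without truncation.

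We treat the globular case and part 4 only for spaces. As in \cite{B08}, algebras which are degenerate only up to some dimension less than $n-1$ are not considered.

The method avoids the combinatorics of $\hh^n$ altogether. An operad $A$ acts on itself. If it is cofibrant and weakly pruned, this action can be moved to a collection which is strictly pruned. The endomorphism operad of such a collection is pruned, so the action factors through $LA$, and evaluation on the unit inverts $A\to LA$. This is a homotopical version of van der Waerden's trick for normal forms in free products. Moving an action by means of endomorphism operads of diagrams is the technique of Berger and Moerdijk \cite{BM}.

The paper is arranged as follows.

Sections \ref{trees} and \ref{operads} fix the notation for trees and operads and list the results we quote.

In Section \ref{endo} we construct the endomorphism $n$-operad of a presheaf on trees.

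Section \ref{pruning} contains the central argument and the proof of Batanin's conjecture. In Section \ref{globular} we apply the same argument to globular operads, and so complete part 2.

In Section \ref{coefficients} we pass from simplicial sets to arbitrary coefficients, which gives part 1.

Sections \ref{formula} and \ref{lc} prove parts 3 and 4.

\section{Trees and pruning}\label{trees}

An \emph{$n$-tree} is a finite planar rooted tree whose nodes have height at most $n$. Its nodes of height $n$ are its \emph{tips}, and $|T|$ is their number. A morphism is a map of nodes which preserves heights and parents and is weakly order preserving on the children of each node. Taking one tree in each isomorphism class, we get the category $\Omega_n$. Its terminal object is the linear tree $U_n$.

The \emph{fibre} $T_i$ of $\sigma:T\to S$ over a tip $i$ is the preimage of the path from the root to $i$. Given also $\rho:S\to R$ and a tip $j$ of $R$, the morphism $\sigma$ restricts to a morphism $\sigma_j:T_j\to S_j$ between the fibres over $j$. The fibres of $\sigma_j$ are the fibres of $\sigma$ over the tips of $S_j$.

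\begin{defin}[\cite{B07}]
A tree is pruned if each node other than the root lies below a tip or is a tip. A full injection is an injective morphism which is bijective on tips.
\end{defin}

Let $\mathcal I$ be the category of $n$-trees and full injections. Each $T$ has a maximal pruned subtree $T^p$, and the inclusion $c_T:T^p\to T$ is a full injection. A morphism $\sigma:T\to S$ restricts to $\sigma^p:T^p\to S^p$, so that $\sigma c_T=c_S\sigma^p$.

\begin{lem}\label{full}
Let $u:T'\to T$ be a full injection. Then all fibres of $u$ are $U_n$, we have $T'^p=T^p$, and $u\,c_{T'}=c_T$. For any $\sigma:T\to S$ the morphisms $u_i:T'_i\to T_i$ are full injections.
\end{lem}

\Proof The morphism $u$ takes the path to a tip bijectively onto the path to its image. As $u$ is injective, the fibres are linear and $u^p$ is an isomorphism. It is the identity because planar trees have no nontrivial automorphisms. Finally, $u_i$ is a restriction of $u$, and a tip lies in $T'_i$ exactly when its image lies in $T_i$. \Q

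For tips $a,b$ write $a<_r b$ if $a$ is to the left of $b$ and their paths to the root meet at height $r$, where $0\le r<n$. By \cite[Section 2]{B07}, a morphism $\sigma$ of pruned trees is determined by its effect on tips, and a function $\sigma$ on tips comes from a morphism if and only if
\begin{equation}\label{mapcond}
a<_r b\ \Longrightarrow\ \sigma a=\sigma b,\ \text{ or }\ \sigma a<_s\sigma b\text{ with }s\ge r,\ \text{ or }\ \sigma b<_s\sigma a\text{ with }s>r.
\end{equation}

\Example Let $n\ge2$, and let $T=(1<_0 2)$ and $S=(1<_{n-1}2)$ be pruned trees with two tips. The identity on tips is a morphism $T\to S$. Each of its fibres has one tip but two nodes of height $1$. So fibres of morphisms of pruned trees need not be pruned. This is the source of the difficulty.

\section{$n$-Operads and pruned $n$-operads}\label{operads}

Until Section \ref{coefficients} all operads take values in simplicial sets. We write formulas with elements, meaning simplices of a common degree.

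\begin{defin}[\cite{B08}]
An $n$-operad consists of objects $A_T$ for $T\in\Omega_n$, a unit $e\in A_{U_n}$, and maps $\mu_\sigma:A_S\times\prod_i A_{T_i}\to A_T$ for $\sigma:T\to S$. They satisfy
$$\mu_\sigma\big(\mu_\rho(a;y_j);x_i\big)=\mu_{\rho\sigma}\big(a;\mu_{\sigma_j}(y_j;x_i)\big),$$
$$\mu_{id}(a;e,\dots,e)=a=\mu_{T\to U_n}(e;a).$$
A pruned $n$-operad is defined in the same way, using only pruned trees and with $T_i^p$ in place of $T_i$.
\end{defin}

Symmetric operads have the same description, with finite ordinals and arbitrary functions in place of trees and their morphisms \cite[Proposition 3.1]{B08}. Hence there are restriction functors
$$SO\xrightarrow{\ \Des^p_n\ }PO_n\xrightarrow{\ \iota\ }O_n,\qquad \Des^p_n(Y)_T=Y_{|T|},\qquad (\iota B)_T=B_{T^p}.$$
Their left adjoints are $\Sym^p_n$ and $L$. We have $\Des_n=\iota\Des^p_n$ and $\Sym_n=\Sym^p_nL$.

A full injection $u:T'\to T$ acts on an $n$-operad by $u^*a=\mu_u(a;e,\dots,e)$. Associativity gives
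\begin{equation}\label{equiv}
u^*\mu_\sigma(a;x_i)=\mu_{\sigma u}(a;u_i^*x_i).
\end{equation}
In particular $A$ is a contravariant functor on $\mathcal I$.

\begin{defin}
An $n$-operad is weakly pruned if all full injections act by weak equivalences. Equivalently, all the maps $c_T^*:A_T\to A_{T^p}$ are weak equivalences.
\end{defin}

The three categories of operads are categories of simplicial algebras. So they have model structures with weak equivalences and fibrations defined in each arity \cite[II.4]{Qu}, and both adjunctions are Quillen adjunctions. The functor $\iota$ preserves and reflects weak equivalences. An operad is \emph{contractible} if each of its components is weakly contractible. An \emph{$E_n$-operad} is a symmetric operad connected by weak equivalences to the singular complex of the little $n$-cubes operad.

We also need the coloured operads $\mathsf O,\mathsf P,\mathsf S$ in sets whose algebras are $n$-operads, pruned $n$-operads and symmetric operads; see \cite[Section 8]{B08}, \cite[Section 3]{B07} and \cite[Sections 9 and 12]{BB}. Define \emph{$T$-expressions} inductively. The symbol $e$ is a $U_n$-expression. If $\sigma:T\to S$ is a morphism and $w_i$ is a $T_i$-expression for each tip $i$ of $S$, then $(\sigma;w_1,\dots,w_{|S|})$ is a $T$-expression. It has an underlying planar tree, whose root vertex is decorated by $S$, whose branches are the trees of the $w_i$, and whose leaves are labelled by the tips of $T$.

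An operation of $\mathsf O$ with output $T$ is a $T$-expression with numbered vertices, and its inputs are the decorations. For $\mathsf P$ one uses \emph{pruned expressions}, in which all trees are pruned and $T_i^p$ replaces $T_i$. An operation of $\mathsf S$ is a planar tree with labelled leaves and numbered vertices. The symmetric groups act freely on all three operads, and $\iota$ and $\Des_n^p$ are the restrictions along the evident maps $\mathsf O\to\mathsf P\to\mathsf S$.

The pruned analogues of $\HH^n$ and $\hh^n$ are denoted by $\PH^n$ and $\ph^n$. We quote three facts.
\begin{itemize}
\item[(F1)] $N(\HH^n)$ and $N(\PH^n)$ are the cotriple resolutions of the terminal $n$-operad and the terminal pruned $n$-operad \cite[Theorem 7.2]{B08}. They are therefore contractible. They are cofibrant, being degreewise free on generators preserved by the degeneracies.
\item[(F2)] There are canonical isomorphisms
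$$N(\hh^n)\cong\Sym_nN(\HH^n),\quad N(\ph^n)\cong\Sym^p_nN(\PH^n),\quad N(L\HH^n)\cong LN(\HH^n).$$
These are instances of \cite[Theorem 7.3]{B08}. Its hypothesis holds because a map of $\Sigma$-free coloured operads is a cartesian map of polynomial monads; see also \cite[Section 6]{BB}.
\item[(F3)] $N(\ph^n)$ is an $E_n$-operad \cite{B07}.
\end{itemize}

\section{Endomorphism operads of presheaves}\label{endo}

By a \emph{presheaf} we mean a functor from $\mathcal I^{op}$ to simplicial sets. Presheaves carry the injective simplicial model structure, in which the cofibrations are the monomorphisms and the weak equivalences are pointwise \cite[A.2.8, A.3.3]{HTT}. A \emph{pruned collection} is a family of simplicial sets indexed by pruned trees.

A pruned collection $M$ gives a presheaf $(\iota M)_T=M_{T^p}$, on which full injections act as identities. By Lemma \ref{full}, this functor $\iota$ is right adjoint to the restriction $r$ to pruned trees, with unit $c_T^*$. Since $r$ preserves monomorphisms and weak equivalences, \emph{$\iota$ takes pointwise Kan fibrations to injective fibrations}.

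For a presheaf $X$ and a tree $S$ define a presheaf $X^S$ by
$$(X^S)_T=\coprod_{\sigma:T\to S}\ \prod_iX_{T_i},\qquad u^*(\sigma,x_i)=(\sigma u,u_i^*x_i).$$
This is a special case of the substitution product of collections, which is only skew monoidal in this setting \cite{La}. Put
$$[X,Y]_S=\Map(X^S,Y).$$
An element $\phi$ of it is a family of maps $\phi_\sigma:\prod_iX_{T_i}\to Y_T$, one for each $\sigma:T\to S$, such that
\begin{equation}\label{nat}
u^*\phi_\sigma(x_i)=\phi_{\sigma u}(u_i^*x_i)\qquad\text{for all full injections }u.
\end{equation}

\begin{lem}\label{End}
\begin{enumerate}
\item[(a)] For every presheaf $X$, the collection $[X,X]$ is an $n$-operad.
\item[(b)] For an $n$-operad $A$, the map $A\to[A,A]$ sending $a$ to the family $\mu_\sigma(a;-)$ is a map of $n$-operads.
\item[(c)] For a pruned collection $M$, the operad $[\iota M,\iota M]$ is obtained by applying $\iota$ to a pruned $n$-operad.
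\end{enumerate}
\end{lem}

\Proof (a) The unit is the family of identity maps of the $X_T$. For $\rho:S\to R$, $\phi\in[X,X]_R$ and $\psi^j\in[X,X]_{S_j}$, put
\begin{equation}\label{comp}
\mu_\rho(\phi;\psi^j)_\sigma(x_i)=\phi_{\rho\sigma}\big(\psi^j_{\sigma_j}(x_i)\big).
\end{equation}
This family satisfies (\ref{nat}) because $\phi$ and the $\psi^j$ do, and $(\sigma u)_j=\sigma_ju_j$. The unit laws are immediate. Given a further morphism $\nu:R\to R'$, both sides of the associativity law take $\sigma$ and $(x_i)$ to $\chi_{\nu\rho\sigma}\big(\phi^l_{(\rho\sigma)_l}(\psi^j_{\sigma_j}(x_i))\big)$.

(b) Condition (\ref{nat}) is (\ref{equiv}). Compatibility with (\ref{comp}) and with units is given by the operad axioms for $A$.

(c) Here (\ref{nat}) says that $\phi_{\sigma u}=\phi_\sigma$. Since $\sigma c_T=c_S\sigma^p$ and $(\sigma u)^p=\sigma^p$, this means exactly that $\phi_\sigma$ depends only on $\sigma^p$. So an element of $[\iota M,\iota M]_S$ is an arbitrary family of maps $\prod_iM_{T_i^p}\to M_T$, indexed by the morphisms from pruned trees $T$ to $S^p$. In these terms (\ref{comp}) involves only $\rho^p$, and it defines a pruned $n$-operad. \Q

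We need a relative version. Fix a pruned $n$-operad $B$. For presheaves $X,Y$ over $\iota B$, with both structure maps denoted by $\pi$, let
$$\langle X,Y\rangle=\iota B\times_{[X,\iota B]}[X,Y].$$
Its elements are the pairs $(b,\phi)$ with $\pi\phi_\sigma(x_i)=\mu_\sigma(b;\pi x_i)$. Then $\langle X,X\rangle$ is a suboperad of $\iota B\times[X,X]$, and so is an $n$-operad over $\iota B$. If $M$ is a pruned collection over $B$, then Lemma \ref{End}(c) shows that
\begin{equation}\label{local}
\langle\iota M,\iota M\rangle=\iota Z\qquad\text{for a pruned $n$-operad $Z$ over $B$.}
\end{equation}

\begin{lem}\label{corner}
Let $X$ be a presheaf over $\iota B$ and let $Y\to\iota B$ be an injective fibration. Then in each arity:
\begin{enumerate}
\item[(a)] $\langle X,Y\rangle\to\iota B$ is a fibration;
\item[(b)] a trivial cofibration $X'\to X$ induces a trivial fibration $\langle X,Y\rangle\to\langle X',Y\rangle$;
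\item[(c)] a trivial fibration $Y'\to Y$ induces a trivial fibration $\langle X,Y'\rangle\to\langle X,Y\rangle$.
\end{enumerate}
\end{lem}

\Proof The three maps are base changes of
$$[X,Y]\to[X,\iota B],\qquad [X,Y]\to[X',Y]\times_{[X',\iota B]}[X,\iota B],\qquad [X,Y']\to[X,Y].$$
The functor $X\mapsto X^S$ is built pointwise from finite products and coproducts, so it preserves monomorphisms and weak equivalences. All presheaves are cofibrant. The claims now follow from the pullback-corner axiom of a simplicial model category. \Q

\section{Homotopy invariance of pruning}\label{pruning}

\begin{theorem}\label{main}
If $A$ is a cofibrant weakly pruned $n$-operad, then the unit $\eta:A\to\iota LA$ is a weak equivalence.
\end{theorem}

\Proof Choose a weak equivalence $\beta:LA\to B$ with $B$ fibrant, and put $f=\iota\beta\circ\eta$. Factor $rf:rA\to B$, as a map of pruned collections, into a weak equivalence $rA\to M$ followed by a fibration $\pi:M\to B$. The adjoint map $w:A\to\iota M$ has components $A_T\to A_{T^p}\to M_{T^p}$. It is a weak equivalence because $A$ is weakly pruned. Factor $w$ in presheaves as
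$$A\xrightarrow{\ j\ }X\xrightarrow{\ q\ }\iota M,$$
with $j$ a trivial cofibration and $q$ a trivial fibration. These are maps over $\iota B$, and both $X\to\iota B$ and $\iota M\to\iota B$ are injective fibrations.

\medskip
\emph{Step 1: $A$ acts on $X$.} Let
$$P_1=A\times_{\langle A,X\rangle}\langle X,X\rangle .$$
It consists of the triples $(a,b,\phi)$ with $(b,\phi)\in\langle X,X\rangle$, $b=f(a)$ and $\phi_\sigma(jx_i)=j\mu_\sigma(a;x_i)$. These conditions are preserved by composition and hold for the units, so $P_1$ is a suboperad of $A\times\langle X,X\rangle$. The projection $P_1\to A$ is a trivial fibration by Lemma \ref{corner}(b). Since $A$ is cofibrant, it has an operadic section. We obtain a map of operads $g_1:A\to\langle X,X\rangle$ over $\iota B$ with
\begin{equation}\label{g1}
g_1(a)_\sigma(jx_i)=j\mu_\sigma(a;x_i).
\end{equation}

\emph{Step 2: $A$ acts on $\iota M$.} Let
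$$P_2=\langle X,X\rangle\times_{\langle X,\iota M\rangle}\langle\iota M,\iota M\rangle .$$
It consists of the triples $(b,\phi,\psi)$ with $q\phi_\sigma(x_i)=\psi_\sigma(qx_i)$, and is again an operad over $\iota B$. By Lemma \ref{corner}(c), the map $q_*:\langle X,X\rangle\to\langle X,\iota M\rangle$ is a trivial fibration. Hence so is $P_2\to\langle\iota M,\iota M\rangle$.

The trivial fibration $q$ has a section $t$, which is a trivial cofibration over $\iota B$. By Lemma \ref{corner}(b), $t^*:\langle X,\iota M\rangle\to\langle\iota M,\iota M\rangle$ is a weak equivalence. As $t^*q^*=id$, the map $q^*$ is a weak equivalence too. By two out of three, $P_2\to\langle X,X\rangle$ is a weak equivalence. Its source and target are fibrant over $\iota B$, by Lemma \ref{corner}(a) and the previous paragraph.

Let $\Pi=\langle X,X\rangle^{\Delta^1}\times_{(\iota B)^{\Delta^1}}\iota B$ be the operad of fibrewise paths. Form $P_2\times_{\langle X,X\rangle}\Pi$ using one end of the path. Evaluation at the other end is a map of operads
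$$P_2\times_{\langle X,X\rangle}\Pi\longrightarrow\langle X,X\rangle .$$
It is the mapping path fibration of a weak equivalence between fibrant objects over $\iota B$, hence a trivial fibration. Lift $g_1$ along it. This gives a map of operads
$$(g_1',g):A\to P_2$$
over $\iota B$, where $g_1':A\to\langle X,X\rangle$ is simplicially homotopic to $g_1$, and $g$ takes values in $\langle\iota M,\iota M\rangle$.

\medskip
\emph{Step 3: evaluation on the unit.} The fibres of an identity morphism are all $U_n$. So we can define
$$\ev:\langle X,X\rangle_T\to X_T,\qquad \ev(b,\phi)=\phi_{id}(je,\dots,je).$$
Define $\ev:\langle\iota M,\iota M\rangle_T\to(\iota M)_T$ in the same way, using $we=qje$. By (\ref{g1}) we have $\ev\circ g_1=j$. Therefore, in each arity,
\begin{equation}\label{hom}
\ev\circ g=q\circ\ev\circ g_1'\ \simeq\ q\circ\ev\circ g_1=w .
\end{equation}

By (\ref{local}), the target of $g$ is $\iota Z$ for a pruned operad $Z$ over $B$. Hence $g=\iota\bar g\circ\eta$ for a unique $\bar g:LA\to Z$. The composite $LA\to Z\to B$ is adjoint to $f$, so it is $\beta$.

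For a pruned tree $T$ put $s=\ev\circ\bar g:(LA)_T\to M_T$, and consider
$$A_T\xrightarrow{\ \eta\ }(LA)_T\xrightarrow{\ s\ }M_T\xrightarrow{\ \pi\ }B_T .$$
The composite $s\eta$ is a weak equivalence by (\ref{hom}). Since $\pi we=e$, we have $\pi\,\ev(b,\psi)=\mu_{id}(b;e,\dots,e)=b$. So $\pi s=\beta$ is a weak equivalence as well. Thus $s$ has a left and a right inverse in the homotopy category, and it follows that $s$ and $\eta_T$ are weak equivalences.

For an arbitrary tree $T$ we have $\eta_T=\eta_{T^p}\circ c_T^*$, which is then also a weak equivalence. \Q

\begin{cor}\label{embed}
The functor $\iota$ identifies the $\infty$-category underlying $PO_n$ with the full subcategory of weakly pruned operads in the $\infty$-category underlying $O_n$.
\end{cor}

\Proof Let $A\to\iota B$ be a cofibrant replacement. Then $A$ is weakly pruned, so $\iota LA\to\iota B$ is a weak equivalence by the theorem. Thus the derived counit is invertible and $\iota$ is fully faithful. Its image consists of weakly pruned operads, and the theorem shows that it contains all of them. \Q

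We can now prove \cite[Conjecture 3.1]{B07}.

\begin{theorem}\label{conj}
The operad $N(L\HH^n)$ is contractible. The canonical map $N(\hh^n)\to N(\ph^n)$ is a weak equivalence, so $N(\hh^n)$ is an $E_n$-operad. More generally, $\Sym_n(A)$ is an $E_n$-operad for every cofibrant contractible $n$-operad $A$.
\end{theorem}

\Proof A contractible $n$-operad is weakly pruned. So if $A$ is cofibrant and contractible, then $LA$ is cofibrant, and it is contractible by Theorem \ref{main}. For $A=N(\HH^n)$ this is the first claim, by (F1) and (F2).

The canonical map $LN(\HH^n)\to N(\PH^n)$ is now a weak equivalence of cofibrant objects. The left Quillen functor $\Sym^p_n$ takes it to a weak equivalence, which by (F2) is the map $N(\hh^n)\to N(\ph^n)$. Now apply (F3).

For general $A$, choose a trivial fibration $G\to1$ in $PO_n$ with $G$ cofibrant. Both $LA$ and $N(\PH^n)$ map to $G$. These maps are weak equivalences of cofibrant objects, and we apply $\Sym_n^p$ again. \Q

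\section{Globular operads}\label{globular}

The symmetrisation problem of \cite[Section 2]{B08} concerns globular operads, which have operations in all dimensions up to $n$. Its solution has two stages: a functor $\lambda$ makes the operad $(n-1)$-terminal, and then one applies $\Sym_n$. The study of $\lambda$ is postponed there. The argument of the previous section handles it as well.

Let $Tr$ be the $n$-globular set whose $m$-cells are the $m$-trees. A \emph{globular collection} is a simplicial object in the category of $n$-globular sets over $Tr$. Equivalently, it is a simplicial presheaf on the category of elements of $Tr$. We give globular collections the injective model structure.

A morphism $\sigma:T\to S$ of $m$-trees is the same as a labelling of the pasting diagram $S^\star$ by trees, with composite $T$ \cite[Section 4]{B08}. This labelling makes $S^\star$ a discrete globular collection $S^\star_\sigma$. Globular collections form a monoidal category under the product
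\begin{equation}\label{circ}
(C\circ X)_T=\coprod_{\sigma:T\to S}C_S\times\Map(S^\star_\sigma,X),
\end{equation}
and its monoids are the \emph{globular $n$-operads} \cite{B98,Le}.

We call a globular operad $K$ \emph{fibrant} if its underlying collection is fibrant, and \emph{contractible} if $K\to1$ is a trivial fibration of collections. We call it \emph{cofibrant} if it has the left lifting property against the operad maps which are trivial fibrations of collections. Cofibrant contractible operads exist by the small object argument. They are the simplicial versions of the operads which define weak $n$-categories.

For a family $M=(M_T)_{T\in\Omega_n}$, let $\tau M$ be the globular collection which is $M$ in dimension $n$ and terminal below. A monoid structure on $\tau M$ is an $n$-operad structure on $M$. The resulting inclusion $\tau$ of $O_n$ into globular operads has a left adjoint $\lambda$, by the adjoint functor theorem. The algebras of $K$ with a single cell in each dimension below $n$ are the algebras of $\Sym_n(\lambda K)$ \cite[Proposition 2.1 and Theorem 8.3]{B08}. This operad is the symmetrisation of $K$.

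\begin{theorem}\label{glob}
Let $K$ be a cofibrant and fibrant globular $n$-operad such that $K_T$ is weakly contractible for all trees of height less than $n$. Then $K\to\tau\lambda K$ is a weak equivalence.
\end{theorem}

\Proof Below dimension $n$ this is the hypothesis. In dimension $n$ we run the proof of Theorem \ref{main} with $K,\tau,\lambda$ in place of $A,\iota,L$, and with globular collections in place of presheaves. The functor $r$ now takes the part of dimension $n$. We verify the ingredients of that proof in turn.

The functor $r$ is left adjoint to $\tau$ and preserves monomorphisms and weak equivalences. So $\tau$ preserves fibrations, and the collections $\tau B$, $\tau M$ and $X$ are fibrant, as is $K$. The map $w:K\to\tau M$ is a weak equivalence, by construction in dimension $n$ and by hypothesis below it.

By (\ref{circ}), the functor $-\circ X$ preserves colimits. Let $[X,-]$ be its right adjoint. As in any such monoidal category, $[X,X]$ is a monoid and a monoid $K$ maps to $[K,K]$. This replaces Lemma \ref{End}(a) and (b). The objects $\langle X,X\rangle$, $P_1$ and $P_2$ are defined by the same pullbacks and are submonoids of the corresponding products. Globular operads are models of a finite limit theory in simplicial sets, so $\Pi$ is a globular operad too. The evaluation is the map $[X,X]\to[I,X]=X$ induced by $I\to K\to X$, where $I$ is the monoidal unit, and similarly for $\tau M$.

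If $C$ is empty in dimension $n$, then so is $C\circ X$, and there is exactly one map $C\to[X,\tau M]$. Hence $[X,\tau M]$ is terminal below dimension $n$. This gives Lemma \ref{End}(c) and (\ref{local}).

It remains to check Lemma \ref{corner}, with injective fibrations of globular collections in place of fibrations in each arity. These are the fibrations needed for the two liftings. By (\ref{circ}), the functor $-\circ X$ preserves cofibrations and trivial cofibrations, which gives (a) and (c).

Part (b) is used only for $j$ and $t$, so we may assume that $X'\to X$ is a trivial cofibration between fibrant collections. Then $\Map(S^\star_\sigma,X')\to\Map(S^\star_\sigma,X)$ is a monomorphism and a weak equivalence. For a monomorphism $C'\to C$, the map
$$C\circ X'\cup_{C'\circ X'}C'\circ X\longrightarrow C\circ X$$
is in each arity a coproduct of pushout-products of these maps with the maps $C'_S\to C_S$. So it is a trivial cofibration, and (b) follows by adjunction.

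Steps 1, 2 and 3 now show that $K_T\to(\lambda K)_T$ is a weak equivalence for every $T\in\Omega_n$. \Q

\begin{cor}
The symmetrisation of a cofibrant contractible globular $n$-operad is an $E_n$-operad. An algebra with a single cell in each dimension below $n$, over any contractible globular $n$-operad, is an algebra over an $E_n$-operad.
\end{cor}

\Proof If $K$ is cofibrant and contractible, then $\lambda K$ is contractible by the theorem. It is cofibrant because $\tau$ preserves trivial fibrations. Apply Theorem \ref{conj}. For the second claim, note that $K$ maps to every contractible globular operad. \Q

\section{Arbitrary coefficients}\label{coefficients}

From now on we use the language of $\infty$-categories and $\infty$-operads \cite{HTT,HA}. For a symmetric monoidal $\infty$-category $V$, let $O_n(V)$, $PO_n(V)$ and $SO(V)$ be the $\infty$-categories of algebras of $\mathsf O$, $\mathsf P$ and $\mathsf S$ in $V$. When $V$ is an ordinary category these are the usual categories of operads. Full injections are unary operations of $\mathsf O$, and an object of $O_n(V)$ is weakly pruned if it inverts them.

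Write $\Spc$ for the $\infty$-category of spaces. We use the following rectification theorem \cite[Section 7]{PS}. For a $\Sigma$-free coloured operad in sets, the model category of its simplicial algebras presents the $\infty$-category of its algebras in $\Spc$, compatibly with restriction along maps of operads.

\begin{theorem}\label{anyV}
The map $\mathsf O\to\mathsf P$ exhibits $\mathsf P$ as the localisation of the $\infty$-operad $\mathsf O$ at the full injections. Hence, for every symmetric monoidal $\infty$-category $V$, the functor $\iota:PO_n(V)\to O_n(V)$ is fully faithful, and its essential image consists of the weakly pruned $n$-operads.
\end{theorem}

\Proof Let $\mathsf O'$ be the localisation, obtained from $\mathsf O$ by a pushout of $\infty$-operads which inverts each full injection. Its algebras in any $V$ form the full subcategory of weakly pruned operads in $O_n(V)$. Full injections become identities in $\mathsf P$, so there is a map $p:\mathsf O'\to\mathsf P$. It is essentially surjective, because every pruned tree is a tree. By Corollary \ref{embed} and rectification, $p^*$ is an equivalence on algebras in $\Spc$.

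Take colours $c_1,\dots,c_m,c$ of $\mathsf O'$, and let $F$ be the free $\mathsf O'$-algebra in $\Spc$ on one generator of each colour $c_i$. Then $p_!F$ is the free $\mathsf P$-algebra on generators of colours $pc_i$, and the unit $F\to p^*p_!F$ is an equivalence. By the formula for free algebras \cite[Section 3.1.3]{HA}, its value at $c$ is the coproduct, over all $(l_1,\dots,l_m)\in\mathbb N^m$, of the maps induced by
$$\mathsf O'(c_1^{l_1},\dots,c_m^{l_m};c)\longrightarrow\mathsf P(pc_1^{l_1},\dots,pc_m^{l_m};pc)$$
on homotopy orbits for $\Sigma_{l_1}\times\dots\times\Sigma_{l_m}$. Here exponents denote repetition. The summand with all $l_i=1$ shows that $p$ is fully faithful. So $p$ is an equivalence. \Q

\Remark Recognising a localisation of operads by its algebras is a known device; compare \cite{ACP}. The content of the theorem lies in Theorem \ref{main}.

\section{A finite colimit formula for symmetrisation}\label{formula}

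A \emph{pattern} on $\{1,\dots,k\}$ consists of a linear order together with a level $r\in\{0,\dots,n-1\}$ for each pair of distinct elements. We write $a<_rb$ if $a$ precedes $b$ and the pair has level $r$. Put $\omega'\le\omega$ if each pair either has a smaller level in $\omega'$ than in $\omega$, or has the same level and the same order in both. This is Berger's complete graph poset \cite{Be}.

A pruned tree with tips labelled bijectively by $1,\dots,k$ determines a pattern, and is determined by it. These patterns form the \emph{Milgram poset} $J^n_k$. By (\ref{mapcond}), $T\le S$ means that the bijection preserving the labels is a morphism $T\to S$. A pruned tree with $k\ge1$ tips is specified by the levels of its $k-1$ pairs of adjacent tips, so $J^n_k$ has $k!\,n^{k-1}$ elements.

The next lemma is known; see \cite{Be,BFSV}, and \cite{Sch} for a combinatorial treatment. We give the geometric argument.

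\begin{lem}\label{contr}
For every pattern $\omega$, the poset $J(\omega)=\{T\in J^n_k: T\le\omega\}$ is weakly contractible. The nerve of $J^n_k$ is weakly equivalent to $\Conf_k(\mathbb R^n)$.
\end{lem}

\Proof A configuration $x=(x_1,\dots,x_k)$ determines a labelled pruned tree $T(x)$. Its nodes of height $m$ are the distinct projections of the points to the first $m$ coordinates, ordered lexicographically. The condition $T(x)\le\omega$ says that, whenever $a<_rb$ in $\omega$,
\begin{equation}\label{open}
(x_a^1,\dots,x_a^r)\ne(x_b^1,\dots,x_b^r)\qquad\text{or}\qquad x_a^{r+1}<x_b^{r+1}.
\end{equation}
So it defines an open set $O_\omega$.

This set is contractible. To see this, assume that the linear order of $\omega$ is $1<\dots<k$. For $m=n,n-1,\dots,1$ in turn, move the $m$-th coordinates linearly to the values $x^m_a=a$. If $r+1>m$, the inequality in (\ref{open}) already holds and is not affected. If $r+1<m$, no coordinate in (\ref{open}) moves. If $r+1=m$, either the first alternative holds throughout, or the inequality holds at both ends of the motion and hence throughout. This contracts $O_\omega$ to a point.

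Give $J(\omega)$ the topology whose open sets are the lower sets. The sets $J(T)$, for $T\in J(\omega)$, form a basis of contractible open sets. The map $O_\omega\to J(\omega)$ sending $x$ to $T(x)$ is continuous, and the preimage of $J(T)$ is the contractible space $O_T$. By McCord's theorems \cite[Theorems 2 and 6]{Mc}, this map is a weak equivalence, and its target is weakly equivalent to the nerve of $J(\omega)$. The same reasoning applies to $\Conf_k(\mathbb R^n)\to J^n_k$. \Q

We recall the category $\ph^n_k$ \cite[Section 3]{B07}. An object $W$ is a planar tree with leaves labelled by $1,\dots,k$, in which each vertex $v$ is decorated by a pruned $n$-tree $S_v$ whose tips correspond, in order, to the incoming edges. A morphism $W\to W'$ is a choice of a pruned $S'_v$-expression for each vertex $v$ of $W'$, such that substituting these expressions into $W'$ gives $W$. For $T\in J^n_k$, let $[T]$ be the corolla decorated and labelled by $T$.

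\begin{lem}\label{final}
The assignment $T\mapsto[T]$ is a functor $(J^n_k)^{op}\to\ph^n_k$, and this functor is cofinal in the $\infty$-categorical sense.
\end{lem}

\Proof An object $W$ has a pattern $\omega(W)$, defined as follows. The paths from two leaves $a,b$ to the root first meet at some vertex $v$, which they enter by edges $i\ne j$. Put $a<_rb$ if $i<_rj$ in $S_v$.

We claim that there is at most one morphism $W\to[T]$, and that there is one exactly when $T\le\omega(W)$. Such a morphism is a pruned $T$-expression with underlying tree $W$. We use induction on $W$. If $W$ has no vertices, then $k=1$, $T=U_n$ and the expression is $e$.

Otherwise let $W$ have root decoration $S$ and branches $W_i$. The expression has the form $(\sigma;w_i)$, where $\sigma:T\to S$ must send the tip labelled $a$ to the index of the branch containing the leaf $a$. This determines $\sigma$. By (\ref{mapcond}), $\sigma$ is a morphism exactly when the condition $T\le\omega(W)$ holds for all pairs of leaves in different branches. The pattern of $T_i^p$ is the restriction of that of $T$. So, by induction, $w_i$ exists exactly when the condition holds for all pairs in $W_i$, and it is then unique. This proves the claim.

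Since $\omega([S])=S$, we obtain a functor. Its comma category under $W$ is $J(\omega(W))^{op}$, which is weakly contractible by Lemma \ref{contr}. Now apply \cite[Theorem 4.1.3.1]{HTT}. \Q

We call a symmetric monoidal $\infty$-category \emph{cocomplete} if it has small colimits and its tensor product preserves them in each variable. In that case $L$, $\Sym^p_n$ and $\Sym_n$ exist as operadic left Kan extensions \cite[Corollary 3.1.3.5]{HA}. For $V=\Spc$ they are the left derived functors of the functors of Section \ref{operads}.

\begin{theorem}\label{finite}
Let $V$ be cocomplete and $A\in O_n(V)$. There is a natural equivalence
$$\Sym_n(A)_k\simeq\colim_{T\in(J^n_k)^{op}}(LA)_T .$$
The unit $A\to\iota LA$ is an equivalence if and only if $A$ is weakly pruned. In that case
$$\Sym_n(A)_k\simeq\colim_{T\in(J^n_k)^{op}}A_T .$$
\end{theorem}

\Proof Let $B\in PO_n(V)$. By \cite[Sections 3.1.1 and 3.1.3]{HA}, the object $\Sym^p_n(B)_k$ is the colimit of the tensor products $\bigotimes_vB_{S_v}$ over the following category. Its objects are finite lists $(S_v)$ of colours of $\mathsf P$, together with an operation of $\mathsf S$ from $(|S_v|)$ to $k$. Its morphisms are the compatible families of operations of $\mathsf P$. Forgetting the numbering of the vertices is an equivalence from this category to $\ph^n_k$. This is the pruned $\infty$-categorical form of (\ref{old}); compare \cite[Theorem 8.2]{BB}.

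By Lemma \ref{final}, we may restrict the colimit to corollas:
\begin{equation}\label{prunedformula}
\Sym^p_n(B)_k\simeq\colim_{T\in(J^n_k)^{op}}B_T .
\end{equation}
The colimit cone is given by the unit of the adjunction and the labellings. Taking $B=LA$ gives the first formula. The remaining claims follow from Theorem \ref{anyV}. \Q

\Remark For weakly pruned $A$, the arrow $A_S\to A_T$ belonging to $\sigma:T\to S$ in the last diagram is the zigzag
$$A_S\longrightarrow A_S\otimes A_{U_n}^{\otimes k}\xleftarrow{\ \simeq\ }A_S\otimes A_{T_1}\otimes\dots\otimes A_{T_k}\xrightarrow{\ \mu_\sigma\ }A_T ,$$
since it is so for $\iota LA$. Theorem \ref{anyV} supplies the coherence of these zigzags.

\Example Some hypothesis on $A$ is necessary. Take $T\le S$ as in the example of Section \ref{trees}, and let $A$ be the free $n$-operad in sets on one generator of arity $S$. An element of $A_T$ would be a morphism $T\to S$ with both fibres equal to $U_n$, and there is none. So $A_T$ is empty while $A_S$ is not, and the values of $A$ do not even form a diagram on $(J^n_2)^{op}$.

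\section{Locally constant operads and operads over $E_n$}\label{lc}

In this section $V=\Spc$.

\begin{defin}
An $n$-operad $A$ is locally constant if it is weakly pruned and all arrows of the diagrams $T\mapsto A_T$ on the posets $(J^n_k)^{op}$ are equivalences.
\end{defin}

For pruned operads this is the definition of \cite{B10}. Put $E=\Sym_n(1)$, which is an $E_n$-operad by Theorem \ref{conj}. Since $1$ is terminal, symmetrisation lifts to a functor $O_n(\Spc)\to SO(\Spc)_{/E}$. This functor has the right adjoint
$$R(Y)=1\times_{\Des_nE}\Des_nY .$$

\begin{theorem}\label{slice}
The functor $R$ is fully faithful, and its essential image consists of the locally constant $n$-operads. Thus $\Sym_n$ restricts to an equivalence from locally constant $n$-operads to $SO(\Spc)_{/E}$.
\end{theorem}

\Proof By Theorem \ref{anyV} we have $L1\simeq1$, so $E\simeq\Sym^p_n(1)$. The functor $\iota$ preserves limits, so $R=\iota R^p$, where $R^p(Y)=1\times_{\Des^p_nE}\Des^p_nY$. As $\iota$ is fully faithful with image the weakly pruned operads, it is enough to prove the statement for $R^p$ and pruned operads.

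By (\ref{prunedformula}), $E_k$ is the colimit of the constant diagram $*$ on $(J^n_k)^{op}$. The diagrams on this poset defined by $\Des^p_nY$ and $\Des^p_nE$ are constant, once the labellings are used to identify their values. So the diagram defined by $R^p(Y)$ is the base change of the colimit cone of $*$ along $Y_k\to E_k$. All its arrows are equivalences, so $R^p(Y)$ is locally constant.

By (\ref{prunedformula}) again, the counit at $Y$ is, in arity $k$, the map
$$\colim_T\,(*\times_{E_k}Y_k)\longrightarrow Y_k .$$
It is an equivalence because colimits of spaces are stable under base change. Hence $R^p$ is fully faithful.

Finally, let $B$ be a locally constant pruned operad. The unit at $B$ is, in arity $T$, the map
$$B_T\longrightarrow *\times_{\colim *}\colim B ,$$
with both colimits over $(J^n_k)^{op}$. The transformation from $B$ to the constant diagram $*$ is cartesian, because all arrows of $B$ are equivalences. So this map is an equivalence by descent \cite[Theorem 6.1.3.9]{HTT}. \Q

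This measures exactly how far the Eckmann--Hilton argument is from producing full symmetry.

\begin{cor}
Let $A$ be a locally constant $n$-operad and $T$ an $n$-tree with $k$ tips. There is a fibre sequence
$$A_T\longrightarrow\Sym_n(A)_k\longrightarrow\Conf_k(\mathbb R^n).$$
For $n\ge2$ the first map is $(n-2)$-connected, and this bound is sharp.
\end{cor}

\Proof The sequence expresses the equivalence $A\simeq R\,\Sym_n(A)$, with $E_k$ identified by Lemma \ref{contr}. The configuration space is $(n-2)$-connected, which gives the bound. For $A=1$ and $k=2$ the first map is the inclusion of a point in $S^{n-1}$, which is not $(n-1)$-connected. \Q

\end{document}
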